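# The Space Complexity of Simulation and Parity Games

Claude

*Autonomous unpublished manuscript*

## Abstract

Algorithms for the simulation preorder of an $n$-state Kripke structure refine a relation on pairs of states, and use $\Omega(n^2)$ bits of memory in the worst case. Likewise, algorithms for games on graphs keep at least one bit per configuration. We show that this much memory is not needed.

For every fixed $D$, parity games with $N$ configurations and $D$ priorities can be solved deterministically with $O(N^{1-1/(2^{D+1}-1)}\log^2 N)$ bits of working memory, whatever the number of moves. The exponent is $2/3$ for reachability games and $6/7$ for Büchi games.

It follows that simulation, delayed simulation and fair simulation can be computed in truly subquadratic space, with exponents $4/3$, $12/7$ and $28/15$. On acyclic structures, $O(n\log n)$ bits suffice for simulation. These results concern space only: the running times are not polynomial.

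## 1 Introduction

A state $t$ of a Kripke structure *simulates* a state $s$ if the two carry the same label, and each transition out of $s$ can be answered by a transition out of $t$ so that the same holds again. The resulting preorder, and its variants with fairness constraints, are standard tools for comparing and reducing systems in model checking.

Cairo and Rizzi [5] studied the time needed to compute this preorder. They showed that the acyclic case is equivalent to boolean matrix multiplication, and gave evidence that cycles make the problem harder. We study the memory it needs, again separating the acyclic from the cyclic case.

**Motivation.** The classical algorithms take $O(mn)$ time on a structure with $n$ states and $m$ transitions [1, 14], and they store a table indexed by pairs of states. A long line of work has reduced this table to one indexed by pairs of equivalence classes [3, 4, 11]. When the preorder is a partial order, it still has $n^2$ entries. The problem is P-hard [20], so polylogarithmic space is not expected. This leaves open whether one can decide that $t$ simulates $s$ with polynomially less memory than the relation occupies.

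General theorems on time and space do not answer the question. The classical ones save a logarithmic factor [16]. Williams [23], building on the tree evaluation algorithm of Cook and Mertz [7], proved that time $t$ on a multitape Turing machine can be simulated in space $O(\sqrt{t\log t})$. Shalunov [21] obtained the same bound for evaluating acyclic circuits of size $t$ and bounded fan-in. This gives space $\tilde O(\sqrt{mn})$ for acyclic structures. On cyclic structures, however, the order in which pairs are discarded is not known in advance, and the fast algorithms rely on random access.

**Simulation as parity games.** Each variant of simulation is a parity game with $N=O(n^2)$ configurations and at most three priorities [10]. We therefore work with parity games in general.

Here the obstacle is clearer. A dense game has $N^2$ moves, and even for sparse Büchi games the best published time bound is quadratic in $N$ [6]. Taking the square root of the running time gives nothing below $N$. The space-efficient algorithms for parity games use quasi-linear space [18]. We know of no published bound of the form $N^{1-\varepsilon}$, even for reachability games.

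**Summary of contributions.** Our main result is that, for every fixed number of priorities, parity games can be solved in truly sublinear space. The consequences are as follows.

| Problem | Space (bits) |
|---|---|
| Simulation, acyclic structures | $O(n\log n)$ |
| Simulation | $O(n^{4/3}\log^2 n)$ |
| Delayed simulation | $O(n^{12/7}\log^2 n)$ |
| Fair simulation | $O(n^{28/15}\log^2 n)$ |
| Model checking a fixed $\mu$-calculus formula | $O(n^{1-\varepsilon})$, with $\varepsilon>0$ depending on the formula |

The algorithm never stores the winning set. It stores a short *schedule*, which describes how the set grows, and recomputes membership whenever it is needed.

Many consecutive small increments are merged into one step. The set added by this step is the only set of its size that passes a local test, so the schedule only records two numbers for it. Recomputing the set means searching through all candidates, and holding one candidate at each level of the recursion would take linear space. We therefore access the recent part of the winning set algebraically, in memory shared by all levels. A candidate is then held only during calls that jump far back in the schedule, and few such calls can be nested. Large increments are rare, and we handle them by recursion on the number of priorities.

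Three ingredients come from earlier work.

- The interpolation step that lets recursive calls share memory is due to Cook and Mertz [7] (see also [12]). It belongs to the theory of catalytic computation [2]. Our acyclic result is a direct application of it, in the spirit of [21, 23].
- Identifying a set by its size and a one-sided test is the idea behind inductive counting [17, 22].
- Finding small winning regions by exhaustive search, so that each recursive call makes substantial progress, is due to Jurdziński, Paterson and Zwick [19].

We do not settle the questions about time raised in [5], namely whether cyclic simulation has a truly subcubic algorithm and whether it is harder than boolean matrix multiplication. The only time bound we have for our algorithms is exponential in their space.

**Paper organization.** Section 2 defines parity games and the local certificates that we use (Lemma 5). Section 3 expresses the simulation relations as games. Section 4 recalls the Cook–Mertz step and treats acyclic structures (Theorem 9). Section 5 proves the main result (Theorem 10) and its consequences (Corollary 11).

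## 2 Parity games

Our algorithms are deterministic. They have a read-only input and a write-only output, and *space* means the number of bits of working memory. A game need not be listed explicitly. It is enough that its moves, owners, priorities and initial marking can be computed from the input in space $O(\log N)$.

**Definition 1** (Parity games). A *game-graph* consists of a set $V$ of $N\ge2$ *configurations*, a set $E\subseteq V\times V$ of *moves*, a partition $(V^0,V^1)$ of $V$ between player 0 (Alice) and player 1 (Bob), and a *priority* in $\{1,\dots,D\}$ for each configuration.

A *marking* is a function $\kappa\colon V\to\{0,1,*\}$. The configurations in $\mathit{Open}(\kappa)=\kappa^{-1}(*)$ are *open*, and each of them must have an outgoing move. The marking has *height* at most $d$ if every open configuration has priority at most $d$.

At an open configuration, the owner chooses a move. A play that reaches a configuration $v$ with $\kappa(v)\ne*$ ends there, and player $\kappa(v)$ wins. An infinite play is won by player $q \bmod 2$, where $q$ is the largest priority that occurs infinitely often. We write $W^P(\kappa)$ for the set of configurations from which player $P$ has a winning strategy.

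For $U\subseteq V$, the set $\mathit{Pre}^P(U)$ contains the configurations of $V^P$ with some successor in $U$, and those of $V^{1-P}$ with all successors in $U$.

We use the positional determinacy theorem [8, 24]: the sets $W^0(\kappa)$ and $W^1(\kappa)$ partition $V$, and each player has one positional strategy that wins from the whole of that player's set.

The winner of a play does not depend on any proper finite prefix. This gives three elementary facts.

- (F1) A play that follows a winning strategy of $P$ stays in $W^P(\kappa)$.
- (F2) An open configuration lies in $W^P(\kappa)$ iff it lies in $\mathit{Pre}^P(W^P(\kappa))$.
- (F3) Order the marks by $1-P<*<P$. If $\kappa\le\kappa'$ pointwise, then $W^P(\kappa)\subseteq W^P(\kappa')$.

For the rest of this section, fix $d\ge1$ and a marking $\kappa$ of height at most $d$. Let $Q=d\bmod2$ and $P=1-Q$, so that $P$ loses if priority $d$ occurs infinitely often.

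**Definition 2** (Lifting operator). For $X\subseteq\mathit{Open}(\kappa)$, obtain the marking $\kappa[X]$ from $\kappa$ as follows. Mark every configuration of $X$ with $P$. Then mark every remaining open configuration of priority $d$ with $Q$. Thus $\kappa[X]$ has height at most $d-1$. Define
$$
\mathit{Lift}_\kappa(X)=X\cup\Big(\mathit{Open}(\kappa)\cap \mathit{Pre}^P\big(W^P(\kappa[X])\big)\Big).
$$

**Proposition 3.** Let $U=\mathit{Open}(\kappa)\cap W^P(\kappa)$. Then:

(a) $\mathit{Lift}_\kappa$ is monotone;

(b) if $X\subseteq U$, then $\mathit{Lift}_\kappa(X)\subseteq U$;

(c) if $X\subseteq U$ and $\mathit{Lift}_\kappa(X)=X$, then $X=U$.

*Proof.* This is a form of the usual fixpoint characterization of parity games [8, 24]. A proof for our definitions is in Appendix A. ∎

The next notion lets us check many applications of the operator by looking only at the configurations they add.

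**Definition 4** (Certificate, profile). Let $X\subseteq \mathit{Open}(\kappa)$, and let $A=X\cup\kappa^{-1}(P)$. For $\tau\subseteq\mathit{Open}(\kappa)\setminus X$, let $\kappa_{X,\tau}$ be the marking that is $*$ on $\tau$, is $P$ on $A$, and is $Q$ elsewhere. We call $\tau$ a *$k$-certificate over $X$* if
$$
\mathit{Lift}^{\,k}_{\kappa_{X,\tau}}(\emptyset)=\tau ,
$$
where the operator is defined with the same $d$.

The *profile over $X$* of any set $\tau\subseteq\mathit{Open}(\kappa)$ consists of three bits for each $u\in\tau$. They record whether:

1. $u\notin A$;
2. no successor of $u$ outside $\tau$ is in $A$;
3. every successor of $u$ outside $\tau$ is in $A$.

**Lemma 5** (Properties of certificates). Let $0\le k\le N$.

(a) Every $k$-certificate over $X$ is contained in $\mathit{Lift}^k_\kappa(X)\setminus X$, and is a $k'$-certificate for all $k'\ge k$.

(b) The set $\mathit{Lift}^k_\kappa(X)\setminus X$ is a $k$-certificate over $X$.

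(c) There are boolean functions $g_{\tau,k}$ on $\{0,1\}^{3|\tau|}$, independent of $X$ and $\kappa$, such that a set $\tau\subseteq\mathit{Open}(\kappa)$ is a $k$-certificate over $X$ iff $g_{\tau,k}$ is $1$ on its profile. They can be evaluated in space $O((|\tau|+1)\log N)$.

*Proof.* For $\tau\subseteq\mathit{Open}(\kappa)\setminus X$, write $L_j=\mathit{Lift}^j_\kappa(X)$ and $Y_j=\mathit{Lift}^j_{\kappa_{X,\tau}}(\emptyset)$.

(a) We show $X\cup Y_j\subseteq L_j$ by induction. If this holds for $j$, then $\kappa_{X,\tau}[Y_j]\le\kappa[L_j]$ in the order of (F3). Hence $Y_{j+1}\subseteq L_{j+1}$. The second claim holds because the sets $Y_j$ increase and are contained in $\tau$.

(b) Let $\tau=L_k\setminus X$. We show $Y_j=L_j\setminus X$ for all $j\le k$. This is clear for $j=0$. Assume it for some $j<k$, and put $\mu=\kappa[L_j]$ and $\mu'=\kappa_{X,\tau}[Y_j]$.

These two markings differ only on the configurations that are open in $\mu$ and lie outside $\tau$, which $\mu'$ marks with $Q$. None of these configurations is in $W^P(\mu)$. Indeed, by (F2), an open configuration of $\mu$ in $W^P(\mu)$ belongs to $L_{j+1}\setminus X\subseteq\tau$.

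By (F1), a winning strategy of $P$ for $\mu$ avoids these configurations, so it also wins for $\mu'$. Together with (F3), this gives $W^P(\mu')=W^P(\mu)$. Since $L_{j+1}\setminus X\subseteq\tau$, we obtain $Y_{j+1}=L_{j+1}\setminus X$.

(c) The first bits of the profile tell whether $\tau$ is disjoint from $X$. If it is, merge the marked configurations of $\kappa_{X,\tau}$ into two sinks, one for each player. A configuration $u\in\tau$ has a move to the sink of $P$ iff its second bit is $0$. It has a move to the sink of $Q$ iff its third bit is $0$. The moves inside $\tau$ are read from the input.

This determines a game with $|\tau|+2$ configurations. We apply the lifting operator $k$ times in this game, computing each winning set by enumerating pairs of positional strategies. This takes space $O((|\tau|+1)\log N)$. If a bit string leaves some $u\in\tau$ without a move, it is not a profile, and we set $g_{\tau,k}=0$ on it. ∎

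## 3 Simulation games

**Definition 6** (Simulation games). A *Kripke structure* has a set $S$ of $n$ states, a set of transitions $s\to s'$, and a labeling $L$ of the states. For the variants with fairness, it also has a set $F\subseteq S$ of *accepting* states.

Its *simulation game* has configurations $\langle i,s,t\rangle$ for $i\in\{0,1\}$ and $s,t\in S$, owned by player $i$. From $\langle0,s,t\rangle$, Alice moves to $\langle1,s',t\rangle$ with $s\to s'$. From $\langle1,s',t\rangle$, Bob moves to $\langle0,s',t'\rangle$ with $t\to t'$. A configuration $\langle0,s,t\rangle$ with $L(s)\ne L(t)$ is marked as won by Alice. Any other configuration without a move is marked as lost by its owner.

The three variants differ in which infinite plays Bob wins.

- *Simulation:* he wins all of them.
- *Delayed simulation* [10]: he wins if each visit of the first state to $F$ is matched, in the same round or later, by a visit of the second state to $F$.
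- *Fair simulation* [15]: he wins if the first state visits $F$ finitely often, or the second state visits $F$ infinitely often.

In each variant, $t$ *simulates* $s$ if Bob wins from $\langle0,s,t\rangle$.

**Remark 7.** These are parity games with $O(n^2)$ configurations, whose description can be computed from the structure in space $O(\log n)$.

- Simulation uses only priority $1$.
- For delayed simulation, add a bit that records whether some visit to $F$ is still unmatched. Bob wins iff this bit is $0$ infinitely often. After exchanging the names of the players, this needs two priorities.
- For fair simulation, give $\langle i,s,t\rangle$ priority $3$ if $t\in F$, priority $2$ if $s\in F$ and $t\notin F$, and priority $1$ otherwise.

## 4 Acyclic case

We first recall how to evaluate a polynomial using memory that is already occupied. Let $p$ be a prime, and let $Z$ be an array of cells holding elements of $\mathbb F_p$. A procedure *adds $y$ to an interval $I$* of $Z$ if, for every initial content of $Z$, it increases $Z[I]$ by $y$ and returns every other cell to its initial value.

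**Lemma 8** (Cook and Mertz [7]). Let $I$ and $J$ be disjoint intervals of $Z$. Let $f\colon\mathbb F_p^{I}\to\mathbb F_p^{J}$ be a polynomial map of degree at most $p-2$, and let $\gamma\in\mathbb F_p$. Suppose we have procedures that add $y$ and $-y$ to $I$. Then the following loop adds $\gamma f(y)$ to $J$.

For each $\omega\in\mathbb F_p\setminus\{0\}$:

1. multiply $Z[I]$ by $\omega$, and add $y$ to $I$;
2. subtract $\gamma f(Z[I])$ from $Z[J]$, one coordinate at a time;
3. add $-y$ to $I$, and divide $Z[I]$ by $\omega$.

*Proof.* Let $z$ be the initial content of $Z[I]$. Each iteration restores it, so the only net effect is to add $-\gamma\sum_{\omega\ne0}f(\omega z+y)$ to $Z[J]$. Each coordinate of $f(\omega z+y)$ is a polynomial in $\omega$ of degree at most $p-2$. The sum $\sum_{\omega\ne0}\omega^e$ equals $-1$ for $e=0$, and equals $0$ for $1\le e\le p-2$. Hence $\sum_{\omega\neq0}f(\omega z+y)=-f(y)$. ∎

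**Theorem 9.** The simulation preorder of an acyclic Kripke structure with $n$ states can be computed in space $O(n\log n)$.

*Proof.* For a state $s$, define $e_s\in\{0,1\}^S$ by setting $e_s[t]=1$ iff no successor of $t$ simulates $s$. Put $c_s=\sum_{s\to s'}e_{s'}$. The entries of $c_s$ lie in $\{0,\dots,n\}$, and $t$ simulates $s$ iff $L(s)=L(t)$ and $c_s[t]=0$.

Choose a prime $p\ge n^2+2$ with $p=O(n^2)$, and let $\zeta(x)=\prod_{j=1}^n(1-x/j)$. On $\{0,\dots,n\}$, this polynomial is the indicator of $0$. Therefore
$$
e_s[t]=\prod_{t'\,:\;t\to t',\;L(t')=L(s)}\big(1-\zeta(c_s[t'])\big).
$$
So $e_s=f_s(c_s)$ for a polynomial map $f_s$ of degree at most $n^2$. Each coordinate of $f_s$ can be evaluated at any point with $O(\log n)$ extra bits.

Let $Z$ have two halves of $n$ cells each. To add $\gamma e_s$ to one half, apply Lemma 8 with the other half as $I$, with $f=f_s$ and $y=c_s$. To add $\pm c_s$ to $I$, recursively add $\pm e_{s'}$ to it for each successor $s'$ of $s$.

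The structure is acyclic, so the recursion has depth at most $n$. Each level holds $O(\log n)$ bits outside $Z$. Starting from $Z=0$, we can thus write $c_s$ into one half and read off the states that simulate $s$. We repeat this for every $s$. ∎

## 5 Cyclic case

The proof of Theorem 9 follows a topological order. With cycles there is no such order to follow, and with several priorities the fixpoints are also nested. This section deals with both difficulties.

**Theorem 10.** Fix $D\ge1$, and let $\eta=1/(2^{D+1}-1)$. The winning sets of a parity game with $N$ configurations and priorities in $\{1,\dots,D\}$ can be computed in space $O(N^{1-\eta}\log^2N)$.

**Corollary 11.** On Kripke structures with $n$ states:

- simulation can be computed in space $O(n^{4/3}\log^2n)$;
- delayed simulation can be computed in space $O(n^{12/7}\log^2n)$;
- fair simulation can be computed in space $O(n^{28/15}\log^2n)$;
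- every fixed formula of the modal $\mu$-calculus can be checked in space $O(n^{1-\varepsilon})$, for some $\varepsilon>0$.

*Proof.* The first three claims follow from Remark 7 with $D=1,2,3$. The model checking game of a fixed formula [9, 13] is a parity game on pairs of a state and a subformula. It has $O(n)$ configurations and a constant number of priorities, and it can be computed in logarithmic space. ∎

We now prove Theorem 10. Constants may depend on $D$. Set
$$
b=\lceil N^{1-\eta}\rceil,\qquad \lambda=\lceil\log_2N\rceil,
$$
and choose a prime $p\ge3N^2\lambda+2$ with $p=O(N^2\lambda)$. Each configuration is named by $\lambda$ bits. For a set $\tau$ of configurations, $\mathit{code}(\tau)\in\{0,1\}^{|\tau|\lambda}$ lists their names in increasing order.

All procedures share one array $Z$ of $3b\lambda$ cells over $\mathbb F_p$. Their other variables are kept on a stack.

**Definition 12** (Catalytic procedure). A procedure is *catalytic* if, for every initial content of $Z$, it returns the correct answer and leaves $Z$ as it found it. An *oracle* for a marking $\kappa$ is a catalytic procedure that returns $\kappa(v)$ on input $v$.

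For $0\le d\le D$, let $a_d=(2^{D+1-d}-1)\eta$. Then
$$
a_0=1,\qquad a_D=\eta,\qquad a_{d-1}=2a_d+\eta. \tag{1}
$$

**Lemma 13.** For each $0\le d\le D$, there is a catalytic procedure $\mathit{Solve}_d$ with the following behavior. Given a configuration $v$ and an oracle for a marking $\kappa$ of height at most $d$, it returns the winner from $v$. It uses $O(N^{1-a_d}\log N)$ bits of stack, not counting the stack used inside calls to the oracle.

Theorem 10 follows from the case $d=D$. The array takes $O(N^{1-\eta}\log^2N)$ bits, the stack takes $O(N^{1-\eta}\log N)$ bits, and the oracle for the initial marking only reads the input.

We prove Lemma 13 by induction on $d$. For $d=0$ no configuration is open, and the procedure returns $\kappa(v)$. So let $d\ge1$, and take $P$, $\mathit{Lift}=\mathit{Lift}_\kappa$ and $U=\mathit{Open}(\kappa)\cap W^P(\kappa)$ as in Section 2. Put
$$
r=\lceil N^{1-a_d-\eta}\rceil\le b,\qquad T=2\lceil N/r\rceil .
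$$

We define sets $\emptyset=X_0\subseteq X_1\subseteq\dots\subseteq X_T$, and write $\Delta_t=X_t\setminus X_{t-1}$. Two kinds of steps alternate.

- **Local step** ($t$ odd). Let $\mathcal C_k$ be the family of $k$-certificates over $X_{t-1}$ of size at most $r$. Let $k_t$ be the largest $k\in\{0,\dots,r\}$ for which some member of $\mathcal C_k$ contains all the others. Such a $k$ exists because $\mathcal C_0=\{\emptyset\}$. Let $\Delta_t$ be that member of $\mathcal C_{k_t}$.
- **Global step** ($t$ even). Let $X_t=\mathit{Lift}(X_{t-1})$.

For a local step, the definition gives the following uniqueness property:
$$
\Delta_t\text{ is the only }k_t\text{-certificate over }X_{t-1}\text{ of size }|\Delta_t|. \tag{2}
$$

The *schedule* consists of all the sizes $|X_t|$ and all the numbers $k_t$. It takes $O(T\log N)$ bits.

**Lemma 14.** $X_T=U$.

*Proof.* By Proposition 3(b) and Lemma 5(a), every $X_t$ is contained in $U$.

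Fix an odd $t$, and write $X=X_{t-1}$. Let $h$ be the largest number in $\{0,\dots,r\}$ such that $|\mathit{Lift}^h(X)\setminus X|\le r$. By Lemma 5, the set $\mathit{Lift}^h(X)\setminus X$ belongs to $\mathcal C_h$ and contains all its members. Hence $k_t\ge h$. Since $\mathcal C_h\subseteq\mathcal C_{k_t}$, we get $X_t\supseteq\mathit{Lift}^h(X)$. By monotonicity,
$$
X_{t+1}\supseteq\mathit{Lift}^{h+1}(X).
$$

If $h<r$, the right-hand side has more than $r$ elements outside $X$, by the choice of $h$. If $h=r$, then either each of the $r+1$ applications adds an element, or a fixpoint is reached. By Proposition 3(c), that fixpoint is $U$.

So each pair of steps either adds more than $r$ configurations or reaches $U$. The first alternative cannot hold for all $\lceil N/r\rceil$ pairs. ∎

Next, we express a local step as a polynomial in the outputs of the steps just before it. For odd $t$, let $t^-$ be the smallest index in $\{0,\dots,t-1\}$ such that $|X_{t-1}|-|X_{t^-}|\le b$. It can be read from the schedule. By minimality,
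$$
|X_{t-1}|-|X_{t^--1}|>b\qquad\text{whenever }t^-\ge1. \tag{3}
$$
The *window* of $t$ is the string
$$
y_t=\mathit{code}(\Delta_{t^-+1})\cdots\mathit{code}(\Delta_{t-1}).
$$
It lists the elements of $X_{t-1}\setminus X_{t^-}$ without repetition, so its length is at most $b\lambda$.

**Lemma 15** (A local step as a polynomial). For each odd $t$, there is a polynomial map $f_t$ over $\mathbb F_p$, of degree at most $p-2$, such that $f_t(y_t)=\mathit{code}(\Delta_t)$. Given the schedule up to step $t$, any coordinate of $f_t$ can be evaluated at a point stored in $Z$ using $O(r\log N)$ bits of stack, queries to $\kappa$, and membership queries to $X_{t^-}$.

*Proof.* Split the variable $z$, which has the same length as $y_t$, into blocks $z^{(1)},z^{(2)},\dots$ of $\lambda$ coordinates. Write $\mathrm{eq}(x,\beta)=\beta x+(1-\beta)(1-x)$. For a configuration $w$ with name $w_1\cdots w_\lambda$, define
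$$
m_w(z)=
\begin{cases}
1&\text{if }\kappa(w)=P\text{ or }w\in X_{t^-},\\[2pt]
\sum_i\prod_{j=1}^{\lambda}\mathrm{eq}\big(z^{(i)}_j,w_j\big)&\text{otherwise.}
\end{cases}
$$
This polynomial has degree at most $\lambda$. Its value at $y_t$ is $1$ if $w\in X_{t-1}\cup\kappa^{-1}(P)$, and $0$ otherwise.

For $\tau\subseteq\mathit{Open}(\kappa)$ and $u\in\tau$, define
$$
q^\tau_{u,1}=1-m_u,\qquad
q^\tau_{u,2}=\prod_w(1-m_w),\qquad
q^\tau_{u,3}=\prod_w m_w,
$$
where $w$ ranges over the successors of $u$ outside $\tau$. These polynomials have degree at most $N\lambda$. Their values at $y_t$ form the profile of $\tau$ over $X_{t-1}$. Now put
$$
f_t(z)=\sum_{\substack{\tau\subseteq\mathit{Open}(\kappa)\\|\tau|=|\Delta_t|}}\mathit{code}(\tau)
\sum_{\beta\in\{0,1\}^{3|\tau|}}g_{\tau,k_t}(\beta)
\prod_{u\in\tau}\prod_{i=1}^3\mathrm{eq}\big(q^\tau_{u,i}(z),\beta_{u,i}\big).
$$
The degree is at most $3rN\lambda\le p-2$.

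At $z=y_t$, the product is $1$ when $\beta$ is the profile of $\tau$, and $0$ for every other $\beta$. By Lemma 5(c), the inner sum therefore indicates whether $\tau$ is a $k_t$-certificate over $X_{t-1}$. By (2), only $\tau=\Delta_t$ contributes.

To evaluate one coordinate, run through the sums and products as written. This holds $\tau$, $\beta$, and a constant number of counters and field elements. Computing $g_{\tau,k_t}(\beta)$ takes another $O(r\log N)$ bits. The queries are used to test $\tau\subseteq\mathit{Open}(\kappa)$, and to choose the case in the definition of $m_w$. ∎

We now give two mutually recursive procedures. Both read the schedule and may call the oracle for $\kappa$.

- $\mathit{Member}(t,v)$ is catalytic, and decides whether $v\in X_t$.
- $\mathit{Add}(t,\gamma,J)$ adds $\gamma\cdot\mathit{code}(\Delta_t)$ to an interval $J$ of length $|\Delta_t|\lambda$. It is called only when $|\Delta_t|\le b$.

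The call $\mathit{Member}(0,v)$ answers no. For $t\ge1$, the procedures depend on the kind of step.

*Global step.* $\mathit{Member}(t,v)$ follows Definition 2. It answers yes if $\mathit{Member}(t-1,v)$ does, and no if $v$ is not open. Otherwise, it finds the winner under $\kappa[X_{t-1}]$ from each successor of $v$, by calling $\mathit{Solve}_{d-1}$, and so decides whether $v\in\mathit{Pre}^P(W^P(\kappa[X_{t-1}]))$. The oracle for $\kappa[X_{t-1}]$ is implemented with the oracle for $\kappa$ and with $\mathit{Member}(t-1,\cdot)$.

$\mathit{Add}(t,\gamma,J)$ runs through the configurations $v$ in increasing order. Whenever $\mathit{Member}(t,v)$ answers yes and $\mathit{Member}(t-1,v)$ answers no, it adds $\gamma$ times the name of $v$ to the next $\lambda$ cells of $J$.

*Local step.* $\mathit{Add}(t,\gamma,J)$ chooses an interval $I$ disjoint from $J$, of the same length as $y_t$. One exists because both lengths are at most $b\lambda$ and $Z$ has $3b\lambda$ cells. It then runs the loop of Lemma 8 with $f=f_t$ and $y=y_t$.

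- In lines 1 and 3, it calls $\mathit{Add}(t',\pm1,\cdot)$ on the appropriate part of $I$, for each $t'$ with $t^-<t'<t$. Each of these steps has size at most $b$.
- In line 2, it evaluates $f_t$ as in Lemma 15, using $\mathit{Member}(t^-,\cdot)$ for the membership queries.

$\mathit{Member}(t,v)$ answers yes if $\mathit{Member}(t-1,v)$ does. Otherwise, it scans $\mathit{code}(\Delta_t)$ one bit at a time, looking for the name of $v$. To read a bit, it takes the initial interval $J$ of length $|\Delta_t|\lambda$ and saves the corresponding cell. It calls $\mathit{Add}(t,1,J)$, notes the change in that cell, and calls $\mathit{Add}(t,-1,J)$.

**Lemma 16.** The procedures $\mathit{Member}$ and $\mathit{Add}$ meet their specifications.

*Proof.* We use induction on $t$. For a global step, $\mathit{Member}(t-1,\cdot)$ is catalytic, so the oracle passed to $\mathit{Solve}_{d-1}$ is catalytic. Its marking has height at most $d-1$. Hence $\mathit{Member}(t,\cdot)$ is correct and catalytic, and the correctness of $\mathit{Add}(t,\cdot,\cdot)$ follows.

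For a local step, every query made in line 2 restores $Z$. So $Z[I]$ holds the same point whenever the evaluation of $f_t$ reads it. By Lemmas 8 and 15, $\mathit{Add}(t,\cdot,\cdot)$ is correct. The two calls that read a bit cancel each other, so $\mathit{Member}(t,\cdot)$ is correct and catalytic. ∎

**Lemma 17.** A call to $\mathit{Member}$ or $\mathit{Add}$ uses $O(N^{1-a_d}\log N)$ bits of stack, not counting the oracle for $\kappa$.

*Proof.* Consider the active calls at any moment, from the outermost to the innermost. Their step indices never increase. Each index occurs at most twice, once for $\mathit{Member}$ and once for $\mathit{Add}$. A frame holds $O(\log N)$ bits, including pointers to the schedule and to the oracle, with two exceptions.

The first exception is a call to $\mathit{Member}$ for a global step, which may be running $\mathit{Solve}_{d-1}$. By the induction hypothesis on $d$, this holds $O(N^{1-a_{d-1}}\log N)$ bits. The calls to $\mathit{Member}(t-1,\cdot)$ made by its oracle come later in the same chain, and are counted there. There are at most $T$ calls of this kind.

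The second exception is a call to $\mathit{Add}$ for a local step that is currently in line 2. We call it *heavy*. It holds $O(r\log N)$ bits, which it releases before line 3.

Suppose two heavy calls are active, with indices $t>t'$. The inner one descends from a call to $\mathit{Member}(t^-,\cdot)$, so $1\le t'\le t^-$. By (3),
$$
|X_{t-1}|-|X_{t'-1}|\ \ge\ |X_{t-1}|-|X_{t^--1}|\ >\ b .
$$
Hence at most $N/b+1$ heavy calls are active at once.

The total is therefore
$$
O\!\left(\Big(\frac Nr\,N^{1-a_{d-1}}+\frac Nb\,r\Big)\log N\right).
$$
By (1), the first term in the inner parentheses is at most $N^{a_d+\eta+1-a_{d-1}}=N^{1-a_d}$. The second is $O(N^{\eta}\cdot N^{1-a_d-\eta})=O(N^{1-a_d})$. ∎

*Proof of Lemma 13.* If $v$ is not open, $\mathit{Solve}_d$ returns $\kappa(v)$. Otherwise, it builds the schedule on its stack, one step at a time. Suppose the schedule is known up to step $t-1$, so that $\mathit{Member}(t-1,\cdot)$ can be called.

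If $t$ is odd, the procedure can compute the profile over $X_{t-1}$ of any set of at most $r$ open configurations. By Lemma 5(c), it can then test membership in $\mathcal C_k$. It finds $k_t$ and $|\Delta_t|$ by enumerating $k$ and pairs of such sets. This holds $O(r\log N)$ bits.

If $t$ is even, $\mathit{Member}(t,\cdot)$ only needs the schedule up to step $t-1$. The procedure finds $|X_t|$ by counting.

Finally, it returns $P$ if $\mathit{Member}(T,v)$ answers yes, and $1-P$ otherwise. This is correct by Lemmas 14 and 16 and by determinacy. The procedure accesses $Z$ only through catalytic calls, so it is catalytic.

Besides the stack bounded in Lemma 17, it holds $O((T+r)\log N)$ bits. Both $T$ and $r$ are $O(N^{1-a_d})$, by the estimates at the end of that proof. This completes the induction, and with it the proof of Theorem 10. ∎

## A Proof of the properties of the lifting operator

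*Proof of Proposition 3.*

(a) If $X\subseteq X'$, then $\kappa[X]\le\kappa[X']$. The claim follows from (F3) and the monotonicity of $\mathit{Pre}^P$.

(b) Let $X\subseteq U$. From a configuration in $W^P(\kappa[X])$, player $P$ can win under $\kappa$ as follows. She follows a winning strategy for $\kappa[X]$, and switches to a winning strategy for $\kappa$ if the play enters $X$. Hence $W^P(\kappa[X])\subseteq W^P(\kappa)$. By (F2), every configuration added by $\mathit{Lift}_\kappa$ lies in $U$.

(c) Put $\mu=\kappa[X]$ and $R=W^Q(\mu)=V\setminus W^P(\mu)$. The set $R$ is disjoint from $X\cup\kappa^{-1}(P)$. Since $X$ is a fixpoint, no configuration of $\mathit{Open}(\kappa)\setminus X$ lies in $\mathit{Pre}^P(W^P(\mu))$.

It follows that $\mathit{Open}(\kappa)\setminus X\subseteq R$. For configurations of priority less than $d$, this is (F2) applied to $\mu$. Those of priority $d$ form a set $H$, and $\mu$ marks them with $Q$.

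We describe a strategy for $Q$ under $\kappa$. On the open configurations of $\mu$ in $R$, he follows his positional winning strategy for $\mu$. At a configuration of $H$ that he owns, he moves to a successor in $R$. One exists because $H$ is disjoint from $\mathit{Pre}^P(W^P(\mu))$. For the same reason, every move of $P$ from $H$ leads into $R$.

Together with (F1), this shows that a play starting in $R$ stays in $R$. There are three cases.

- The play is finite. Then it ends at a configuration marked $Q$.
- The play visits $H$ infinitely often. Then its largest recurring priority is $d$, and $Q$ wins.
- The play is infinite and visits $H$ finitely often. Then some suffix of it is a play of $\mu$ that follows the winning strategy of $Q$, and $Q$ wins.

Hence $R\subseteq W^Q(\kappa)$. Since $\mathit{Open}(\kappa)\setminus X\subseteq R$, we conclude that $U\subseteq X$. ∎
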